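\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rme}{\mathrm{e}}
\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sfN}{\mathsf{N}}
\newcommand{\ttI}{\mathtt{I}}

\begin{document}

\title[Ulrich modules via invariant monomials]{Ulrich modules over cyclic quotient surface singularities via invariant monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short and elementary proof of the Nakajima--Yoshida classification of Ulrich modules over cyclic quotient surface singularities. We write down monomial generators of each indecomposable maximal Cohen-Macaulay module, as many as the multiplicity, and a single identity decides whether they are minimal. We also obtain a product formula for the number of indecomposable Ulrich modules.
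\end{abstract}

\maketitle

\section{Introduction}

Over a Cohen-Macaulay local ring $(R,\fkm,\Bbbk)$, the minimal number of generators $\mu_R(M)$ of a maximal Cohen-Macaulay (= MCM) module $M$ is at most its multiplicity $\rme(M)$. We are interested in the case of equality.

\begin{dfn}[\cite{Ulr,BHU}]
An MCM $R$-module $M$ with $\mu_R(M)=\rme(M)$ is called an \emph{Ulrich module}.
\end{dfn}

For cyclic quotient surface singularities, these modules were classified by Nakajima and Yoshida \cite{NY}. Their results have since been used in work on rings of minimal multiplicity \cite{KT} and on Ulrich split rings \cite{DDD}. Our aim is to derive the classification from divisibility of monomials in two variables.

\medskip

Let $R\subset\Bbbk[[x,y]]$ be the ring of invariants of the cyclic group $\frac1n(1,a)$. Its indecomposable MCM modules are
\[
M_t=\bigl\langle x^uy^v \bigm| u+av\equiv t \pmod n\bigr\rangle\qquad(0\le t\le n-1).
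\]
Let $n/a=[\alpha_1,\dots,\alpha_r]$ be the Hirzebruch-Jung continued fraction, let $a=i_1>\dots>i_r=1$ be its $i$-series (see Definition~\ref{series}), and put
\begin{equation}\label{defI}
\ttI_{n-1}\coloneqq\{i_1\}\cup\{i_s\mid 2\le s\le r-1,\ \alpha_s>2\}.
\end{equation}
The main theorem of \cite{NY} (Theorems~3.6 and~3.7 there) is the following.

\begin{thm}[see Theorem~\ref{main}]\label{intro_main}
The module $M_t$ is Ulrich if and only if $t=n-1$ or
\[
t=n-1-\sum_{c=1}^{\ell}\bigl(i_{s(2c-1)}-i_{s(2c)}\bigr)
\]
for some $1\le s(1)<\dots<s(2\ell)\le r$ with $i_{s(2c-1)}\in\ttI_{n-1}$ for all $c$.
\end{thm}

The proof in \cite{NY}, which is the only earlier one we know, has three stages. First, $\mu_R(M_t)$ is expressed through the digits of $t$ with respect to the $i$-series. This uses either Kato's Riemann-Roch formula and Wunram's computation of Chern classes \cite{Kat,Wun2}, or the Auslander-Reiten quiver and the classification of special modules \cite{Wun1}. Next, Wunram's description of the possible digit sequences \cite[Lemma~1]{Wun1} is invoked. Finally, the sequences with the largest sum are found by a case analysis.

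Our proof needs none of these stages, and it does not compute $\mu_R(M_t)$ for general $t$. We use the dual fraction $n/(n-a)=[\beta_1,\dots,\beta_{e-1}]$. It gives the basic invariants $z_k=x^{p_k}y^{q_k}$ $(0\le k\le e)$, which satisfy $z_{k-1}z_{k+1}=z_k^{\beta_k}$, and $e$ is the multiplicity of $R$. If $n-1-t=\sum b_kp_k$ is obtained by successive division, then $M_t$ is isomorphic to the ideal
\[
\bigl(z_0,\ \ z_1^{b_1+1},\ \ z_1^{b_1}z_2^{b_2+1},\ \ \dots,\ \ z_1^{b_1}\cdots z_{e-2}^{b_{e-2}}z_{e-1}^{b_{e-1}+1}\bigr).
\]
This list has exactly $e$ members, so $M_t$ is Ulrich precisely when none is redundant. A redundancy occurs exactly when some exponent $b_k+1$ reaches $\beta_k$.

\begin{thm}[= Theorem~\ref{box}]
The module $M_t$ is Ulrich if and only if $n-1-t=\sum_{k=1}^{e-1}b_kp_k$ for some integers $0\le b_k\le\beta_k-2$.
\end{thm}

Theorem~\ref{intro_main} is a restatement of this, because the numbers $p_k$, each taken $\beta_k-2$ times, are the differences of consecutive terms of the $i$-series. Moreover, the bounds of \cite[Theorem~4.5]{NY} now follow from an exact formula.

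\begin{thm}[= Theorem~\ref{count}]
The number of indecomposable Ulrich $R$-modules is $\sfN=\prod_{k=1}^{e-1}(\beta_k-1)$. In particular, $r\le\sfN\le2^{r-1}$.
\end{thm}

The invariants $z_k$ and the duality between the two continued fractions are classical and go back to Riemenschneider \cite{Rie}. We include proofs of what we need (Proposition~\ref{invariants} and Lemma~\ref{duality}). Viewing $M_t$ as a monomial ideal is standard in toric geometry; Kastner \cite{Kas} uses the same ideals to compute $\operatorname{Ext}$ and $\operatorname{Tor}$. The shape of our generators is borrowed from lex-segment ideals. Our contribution is to use this list of length $\rme(R)$ as a test for the Ulrich property.

Section~\ref{prelim} recalls the two continued fractions and the basic invariants. The classification is proved in Section~\ref{main_sec}. In Section~\ref{further}, we recover the formula of \cite{NY} for $\mu_R(M_t)$, together with the resulting digit criterion, and we count the Ulrich modules.

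\subsection*{Notations}
The field $\Bbbk$ is algebraically closed, and multiplicities are taken with respect to $\fkm$. For a monomial $f=x^uy^v$, we write $\deg_xf=u$ and $\deg_yf=v$. Divisibility of monomials is understood in $S\coloneqq\Bbbk[[x,y]]$.

\section{Preliminaries}\label{prelim}

Fix coprime integers $1\le a<n$ with $n$ invertible in $\Bbbk$, and a primitive $n$-th root of unity $\zeta$. The group $G=\frac1n(1,a)$ is generated by $\operatorname{diag}(\zeta,\zeta^a)$, and $R\coloneqq S^G$. The module $M_t$ consists of the power series whose monomials $x^uy^v$ all satisfy $u+av\equiv t\pmod n$. The modules $M_0=R,M_1,\dots,M_{n-1}$ represent the isomorphism classes of indecomposable MCM modules (see \cite[Chapter~10]{Yo}). They have rank one, so $M_t$ is Ulrich if and only if $\mu_R(M_t)=\rme(R)$.

If one monomial of $M_t$ divides another, then the quotient lies in $R$. Hence a finite list of monomials of $M_t$ minimally generates the submodule it spans if and only if no member of the list divides another member.

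\subsection{Continued fractions}
We write $[c_1,c_2,\dots,c_l]=c_1-1/[c_2,\dots,c_l]$ and $[c]=c$. Expand
\[
\frac na=[\alpha_1,\dots,\alpha_r],\qquad \frac n{n-a}=[\beta_1,\dots,\beta_{e-1}]
\]
with integers $\alpha_s,\beta_k\ge2$. This defines $r$ and $e$.

\begin{dfn}\label{series}
The $i$-series, the $p$-series and the $q$-series are given by
\[
\begin{array}{llll}
i_0=n,&i_1=a,&i_{s+1}=\alpha_si_s-i_{s-1}&(1\le s\le r),\\
p_0=n,&p_1=n-a,&p_{k+1}=\beta_kp_k-p_{k-1}&(1\le k\le e-1),\\
q_0=0,&q_1=1,&q_{k+1}=\beta_kq_k-q_{k-1}&(1\le k\le e-1).
\end{array}
\]
We put $\delta_s\coloneqq i_s-i_{s+1}$ for $0\le s\le r$, and call $\delta_1,\dots,\delta_{r-1}$ the \emph{gaps}.
\end{dfn}

The $i_s$ and the $p_k$ are the remainders in the two expansions. Thus they decrease strictly, and end with $i_r=p_{e-1}=1$ and $i_{r+1}=p_e=0$. The $q_k$ increase strictly, since $\beta_k\ge2$. The first recursion can be rewritten as
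\begin{equation}\label{gapdiff}
\delta_{s-1}-\delta_s=(\alpha_s-2)\,i_s\qquad(1\le s\le r).
\end{equation}

\subsection{Invariant monomials}
Put $z_k\coloneqq x^{p_k}y^{q_k}$ for $0\le k\le e$. The other two recursions say that
\begin{equation}\label{rel}
z_{k-1}z_{k+1}=z_k^{\beta_k}\qquad(1\le k\le e-1).
\end{equation}

\begin{prop}[cf.\ \cite{Rie}, {\cite[Section~2.6]{Ful}}]\label{invariants}
The monomials of $R$ are exactly the products of powers of $z_0,\dots,z_e$, and $\rme(R)=e$.
\end{prop}

\begin{proof}
By the recursions, the vectors $w_k=(p_k,q_k)$ lie in the lattice $\{(u,v)\in\ZZ^2\mid u+av\equiv0 \pmod n\}$ of index $n$, and $\det(w_k,w_{k+1})=n$. So each pair $w_k,w_{k+1}$ is a basis of this lattice, and the $e$ cones spanned by these pairs subdivide the first quadrant. Hence every monomial of $R$ has the form $z_k^uz_{k+1}^v$ with $u,v\ge0$.

As all $\beta_l\ge2$, the linear form with value $1$ at $w_k$ and $w_{k+1}$ is at least $1$ at every $w_l$. Thus $z_k^uz_{k+1}^v\notin\fkm^{u+v+1}$. Counting the monomials with $u+v=d$ gives $\dim_\Bbbk\fkm^d/\fkm^{d+1}=ed+1$.
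\end{proof}

\section{Classification of Ulrich modules}\label{main_sec}

For $0\le t\le n-1$ and $m=n-1-t$, multiplication by $x^{m+1}$ identifies $M_t$ with the ideal
\[
J_m\coloneqq R\cap x^{m+1}S=x^{m+1}M_t .
\]
To any expression $m=\sum_{k=1}^{e-1}b_kp_k$ with integers $b_k\ge0$, we attach the $e$ monomials
\[
g_0\coloneqq z_0,\qquad g_k\coloneqq z_1^{b_1}\cdots z_k^{b_k}\cdot z_k\quad(1\le k\le e-1).
\]
We call the expression \emph{greedy} if $\sum_{l>k}b_lp_l<p_k$ for $0\le k\le e-1$. Each $m$ has exactly one greedy expression, found by dividing successively by $p_1,\dots,p_{e-1}=1$. Since $\deg_xg_k-m=p_k-\sum_{l>k}b_lp_l$, we have
\begin{equation}\label{greedy}
\text{the expression is greedy}\iff g_0,\dots,g_{e-1}\in J_m .
\end{equation}

\begin{lem}\label{generate}
Every monomial $f\in J_m$ is divisible by one of $g_0,\dots,g_{e-1}$.
\end{lem}

\begin{proof}
We use induction on $m$. As $\deg_xf>0$, Proposition~\ref{invariants} shows that some $z_l$ with $l\le e-1$ divides $f$. If $g_l=z_l$, we are done; this covers the case $m=0$. Otherwise $b_k>0$ for some $k\le l$. Then $\deg_xf>m\ge p_k$ and $\deg_yf\ge q_l\ge q_k$, so $f/z_k\in J_{m-p_k}$. Lowering $b_k$ by one gives an expression of $m-p_k$, with monomials $g'_0,\dots,g'_{e-1}$. By induction some $g'_h$ divides $f/z_k$. Since $g_h$ divides $z_kg'_h$, it divides $f$.
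\end{proof}

\begin{thm}\label{box}
The module $M_t$ is Ulrich if and only if $m=n-1-t$ has an expression
\[
m=\sum_{k=1}^{e-1}b_kp_k\quad\text{with}\quad 0\le b_k\le\beta_k-2\ \text{ for all }k.
\]
Such an expression is unique, and $g_0,\dots,g_{e-1}$ then generate $J_m$ minimally.
\end{thm}

\begin{proof}
For any expression of $m$ and $1\le k\le e-1$, the relation \eqref{rel} gives
\begin{equation}\label{key}
\frac{g_k}{g_{k-1}}=\frac{z_k^{\,b_k+1}}{z_{k-1}}=\frac{z_{k+1}}{z_k^{\,\beta_k-1-b_k}}.
\end{equation}

Suppose that $M_t$ is Ulrich, and take the greedy expression of $m$. By \eqref{greedy} and Lemma~\ref{generate}, the $e$ monomials $g_k$ generate $J_m$. As $\mu_R(J_m)=e$, the monomial $g_{k-1}$ does not divide $g_k$. The last fraction in \eqref{key} therefore forces $b_k\le\beta_k-2$.

Conversely, take an expression with $b_k\le\beta_k-2$ for all $k$. The middle fraction in \eqref{key} shows that $\deg_yg_k$ increases strictly with $k$, because $q_k>q_{k-1}$. The last fraction shows that $\deg_xg_k$ decreases strictly, because $p_{k+1}<p_k$. Hence no $g_k$ divides another. Moreover $\deg_xg_k\ge\deg_xg_{e-1}=m+1$, so all $g_k$ lie in $J_m$. By Lemma~\ref{generate} they generate $J_m$, and thus $\mu_R(J_m)=e$. By \eqref{greedy} the expression is the greedy one, which proves uniqueness.
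\end{proof}

It remains to express this in terms of the $i$-series. The link is the following form of Riemenschneider's duality.

\begin{lem}[cf.\ \cite{Rie}]\label{duality}
The following two lists coincide:
\[
(\delta_1,\dots,\delta_{r-1})=(\underbrace{p_1,\dots,p_1}_{\beta_1-2},\ \dots,\ \underbrace{p_{e-1},\dots,p_{e-1}}_{\beta_{e-1}-2}).
\]
\end{lem}

\begin{proof}
We use induction on $n$. If $n=2a$, then $(n,a)=(2,1)$ and both lists are empty.

If $n>2a$, then $\alpha_1\ge3$ and $\beta_1=2$. Replace $(n,a)$ by $(n-a,a)$. The two fractions become $[\alpha_1-1,\alpha_2,\dots,\alpha_r]$ and $[\beta_2,\dots,\beta_{e-1}]$, and neither list changes.

If $n<2a$, then $\alpha_1=2$ and $\beta_1\ge3$. Replace $(n,a)$ by $(a,2a-n)$. The two fractions become $[\alpha_2,\dots,\alpha_r]$ and $[\beta_1-1,\beta_2,\dots,\beta_{e-1}]$. Each list loses only its first entry, and these entries are $\delta_1=n-a=p_1$.
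\end{proof}

We now obtain the main theorem of \cite{NY}, which is the equivalence of (1) and (3) below.

\begin{thm}\label{main}
For $0\le t\le n-1$, the following are equivalent.
\begin{itemize}
\item[(1)] $M_t$ is an Ulrich module.
\item[(2)] $n-1-t=\sum_{s\in T}\delta_s$ for some subset $T\subset\{1,\dots,r-1\}$.
\item[(3)] Either $t=n-1$, or there are $1\le s(1)<\dots<s(2\ell)\le r$ with $i_{s(2c-1)}\in\ttI_{n-1}$ for all $c$ and
\[
t=n-1-\sum_{c=1}^{\ell}\bigl(i_{s(2c-1)}-i_{s(2c)}\bigr).
\]
\end{itemize}
\end{thm}

\begin{proof}
Theorem~\ref{box} and Lemma~\ref{duality} give (1)$\Leftrightarrow$(2). The identity $i_u-i_v=\delta_u+\dots+\delta_{v-1}$ for $u<v$ gives (3)$\Rightarrow$(2).

Assume (2) with $t\ne n-1$, and choose $T$ with $\sum_{s\in T}s$ as small as possible. Split $T$ into its maximal runs of consecutive integers $\{s(2c-1),\dots,s(2c)-1\}$, $c=1,\dots,\ell$, in increasing order. The same identity gives the formula in (3). If a run began at some $s\ge2$ with $\alpha_s=2$, then $\delta_{s-1}=\delta_s$ by \eqref{gapdiff}, and we could replace $s$ by $s-1$ in $T$. This contradicts the choice of $T$, so $i_{s(2c-1)}\in\ttI_{n-1}$ for all $c$.
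\end{proof}

\begin{cor}[{\cite[Corollary~3.11]{NY}}]
The smallest $t$ for which $M_t$ is Ulrich is $n-a$, and the largest is $n-1$.
\end{cor}

\begin{proof}
The gaps are positive, and their sum is $i_1-i_r=a-1$.
\end{proof}

\begin{ex}
Let $G=\frac1{12}(1,7)$. Then $12/5=[3,2,3]$, so $e=4$, and
\[
(z_0,\dots,z_4)=(x^{12},\,x^5y,\,x^3y^3,\,xy^5,\,y^{12}).
\]
By Theorem~\ref{box}, $M_t$ is Ulrich exactly when $11-t\in\{0,5\}+\{0,1\}$, that is, for $t=11,10,6,5$. For $t=5$ we have $m=6=p_1+p_3$, and
\[
J_6=(z_0,\,z_1^2,\,z_1z_2,\,z_1z_3^2)=x^7\langle x^5,\,x^3y^2,\,xy^4,\,y^{11}\rangle .
\]
For $t=8$ we have $m=3=p_2$ and $J_3=(z_0,z_1,z_2^2,z_2z_3)$. Here $z_2^2=z_1z_3$ is redundant, so $M_8$ is not Ulrich.
\end{ex}

\section{Further consequences}\label{further}

\subsection{Number of minimal generators}
Although we did not need it above, the formula of \cite{NY} for $\mu_R(M_t)$ also follows quickly from Proposition~\ref{invariants}. For $0\le t\le n-1$, let $t=d_{1,t}i_1+\dots+d_{r,t}i_r$ be the expansion obtained by dividing successively by $i_1,\dots,i_r$.

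\begin{thm}[{\cite[Theorem~3.2 and Corollary~3.3]{NY}}]\label{mu}
We have $\mu_R(M_t)=1+\sum_{s=1}^rd_{s,t}$. In particular, $M_t$ is Ulrich if and only if $\sum_{s=1}^rd_{s,t}=\rme(R)-1$.
\end{thm}

The proof below follows the staircase that appears in the representation theoretic proof of \cite{NY}, but needs neither the quiver nor special modules. See also \cite{CM}, where $M_t$ and its Newton polygon are studied through the same expansion.

\begin{proof}
Apply Proposition~\ref{invariants} with $n-a$ in place of $a$. It gives integers $0=j_0<j_1<\dots<j_{r+1}$ such that the pairs $(u,v)\in\ZZ_{\ge0}^2$ with $u\equiv av\pmod n$ are exactly the sums of pairs $(i_l,j_l)$.

The formula is clear for $t=0$. Let $t>0$, and choose $s$ with $i_s\le t<i_{s-1}$. We claim that
\[
M_t=Rx^t+y^{j_s}M_{t-i_s}.
\]
The inclusion $\supset$ holds because $aj_s\equiv i_s$. Let $x^uy^v\in M_t$ be a monomial not divisible by $x^t$. Then $0<t-u<i_{s-1}$ and $t-u\equiv av$, so $(t-u,v)$ is a non-empty sum of pairs $(i_l,j_l)$ with $l\ge s$. Hence $v\ge j_s$, which proves the claim.

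Since $x^{t-i_s}\in M_{t-i_s}$, every minimal monomial generator $f$ of $M_{t-i_s}$ has $\deg_xf<t$. As $j_s>0$, neither of $x^t$ and $y^{j_s}f$ divides the other. Thus $\mu_R(M_t)=1+\mu_R(M_{t-i_s})$. The expansion of $t-i_s$ is that of $t$ with $d_{s,t}$ lowered by one, so induction on $t$ finishes the proof.
\end{proof}

\begin{rem}
Summing \eqref{gapdiff} gives $\sum_{u>s}(\alpha_u-2)i_u=\delta_s-1<i_s$ for $0\le s\le r$. Hence the expansion of $n-1$ is $(\alpha_1-1)i_1+\sum_{u\ge2}(\alpha_u-2)i_u$. For $r\ge2$, the set \eqref{defI} therefore consists of the $i_s$ with $s<r$ and $d_{s,n-1}\neq0$. This is how it arises in \cite{NY}.
\end{rem}

\subsection{Number of Ulrich modules}
Let $\sfN$ be the number of isomorphism classes of indecomposable Ulrich $R$-modules. The bounds in the next theorem, with their equality cases, are those of \cite[Theorem~4.5]{NY}.

\begin{thm}\label{count}
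We have
\[
\sfN=\prod_{k=1}^{e-1}(\beta_k-1)\qquad\text{and}\qquad r\le\sfN\le2^{r-1}.
\]
Moreover, $\sfN=r$ if and only if $\alpha_s=2$ for all $2\le s\le r-1$, and $\sfN=2^{r-1}$ if and only if $\alpha_s>2$ for all $2\le s\le r-1$.
\end{thm}

\begin{proof}
The product formula is immediate from Theorem~\ref{box}. Put $c_k=\beta_k-2$. Lemma~\ref{duality} gives $\sum c_k=r-1$, and so
\[
r=1+\sum_kc_k\le\prod_k(1+c_k)\le\prod_k2^{c_k}=2^{r-1}.
\]
The first inequality is an equality exactly when at most one $c_k$ is non-zero, that is, when all gaps are equal. The second is an equality exactly when all $c_k\le1$, that is, when the gaps are pairwise distinct. By \eqref{gapdiff}, these are the stated conditions on the $\alpha_s$.
\end{proof}

\subsection{An example}
We close with the group treated in \cite[Example~3.12]{NY}.

\begin{ex}
Let $G=\frac1{158}(1,57)$. Then $158/101=[2,3,2,2,4,3,2]$, so $\rme(R)=8$ and $\sfN=2\cdot3\cdot2=12$. We have $(i_1,\dots,i_5)=(57,13,8,3,1)$, with gaps $44,5,5,2$. Thus $M_t$ is Ulrich exactly when
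\[
157-t\in\{0,44\}+\{0,5,10\}+\{0,2\},
\]
that is, for $t=101$, $103$, $106$, $108$, $111$, $113$, $145$, $147$, $150$, $152$, $155$, $157$.
\end{ex}

\end{document}
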